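# Weak-signal amplification and stochastic resonance in symmetry-conserving on-off intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract**

Near the onset of on-off intermittency, a reflection-symmetric system is known to amplify a signal of tiny amplitude $A$ by a factor of order $1/(A\ln(1/A))$, provided that its bursts break the symmetry. We show that amplification survives without this condition. For a general class of randomly driven maps whose bursts conserve the symmetry, we prove a $1/(A\ln^2(1/A))$ law. We obtain its coefficient and the whole output waveform, with no adiabatic assumption. The response has a single resonance peak, which lies at the onset for every bit duration and persists for a constant signal. For the map of Zhou and Lai we also derive the scaling function that joins the two laws across the symmetry-increasing bifurcation.

PACS numbers: 05.40.-a, 05.45.-a

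## 1. Introduction

In stochastic resonance, the response to a weak input is largest at an intermediate value of a noise parameter [1]. The usual mechanism relies on additive noise and a barrier. Another is offered by on-off intermittency [2], the alternation of long laminar phases and short bursts that appears when irregular motion in an invariant subspace becomes transversely unstable. In a laminar phase the trajectory comes so close to the subspace that very small perturbations affect it [3,4].

Ginzburg and Pustovoit [5] and Zhou and Lai [6,7] found that such a system acts as an amplifier. For a binary signal of amplitude $A$, Ref. [7] estimates the amplification factor at the onset as
$$I\approx \frac{y_{\max}}{A\ln (y_{\max}/A)}. \tag{1}$$
This estimate comes from a Brownian model with reflecting walls and rests on two conditions. The signal must be adiabatic, and the bursts must break the symmetry [8], so that only the signal can change the sign of the trajectory. The resonance itself was located by simulation.

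Related work covers additive noise and information gain [6,9], circuit experiments [10], and the loss of the effect in in-out intermittency [11]. The theory of Refs. [5–7,9] concerns symmetry-breaking systems. For bursts that conserve the symmetry, Refs. [6,7] report a degraded response, and we know of no law for it.

In this paper we remove both conditions. Let $L=\ln(1/A)$, let $\lambda$ be the transverse Lyapunov exponent, and let $D$ be the variance of its one-step value. For symmetry-conserving bursts and a constant signal we prove that
$$I=\frac{D}{2AL^2}\left[|K|\Big(\frac{\mu}{\sinh\mu}\Big)^2+o(1)\right],\qquad \mu=\frac{\lambda L}{D}, \tag{2}$$
where $K$ is a constant of the undriven map. We show that $K>1$ in the symmetry-conserving example of Ref. [7], so giving up symmetry breaking costs only one logarithm. We also obtain the response to a periodic signal and the crossover from Eq. (1) to Eq. (2).

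The proofs treat a nearly balanced random walk between two boundary layers. This picture has been made rigorous for products of random matrices [12–14], and the crossing rate of order $L^{-2}$ is familiar from Dyson's singularity [15]. The new task here is to follow the sign of the trajectory, which one layer sets and the other scrambles.

## 2. The System

We study
$$y_{n+1}=p\,x_nG(y_n)+Ab_n. \tag{3}$$
The signal is either constant, $b_n=1$, or has period $2T$, with $b_n=1$ for $0<n\le T$ and $b_n=-1$ for $T<n\le2T$. We make two assumptions.

**(A1)** The $x_n\in(0,1)$ are independent and identically distributed. Their density has bounded variation and is bounded below on $(0,1)$.

**(A2)** $G$ is odd, measurable and bounded, $G(y)=y+O(y^2)$ near $0$, and $|\ln|G||^3$ is locally integrable.

The model of Ref. [7] has uniform $x_n$ and
$$G(y)=y\quad(0\le y\le1),\qquad G(y)=(1+c-y)/c\quad(y>1). \tag{4}$$
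For $c>(e-1)/2$, $p$ near $e$ and small $A$, the interval $|y|\le1+2c$ is invariant, so $G$ may be truncated outside it.

Write $M=px$, $\xi=\ln M$, $\lambda=E\xi=\ln(p/p_c)$ and $D=\operatorname{Var}\xi$. For the model (4), $p_c=e$ and $D=1$.

All limits are taken as $A\to0$ with $\mu=\lambda L/D$ bounded and, for a periodic signal, with $T/L^2$ in a compact subset of $(0,\infty)$. By passing to subsequences we may assume that these parameters converge. The letters $C$ and $\eta$ denote positive constants independent of $A$. A quantity is *negligible* if it is $O(L^{-j})$ for every $j$. To a frequency $\omega$ we attach
$$\Omega=2\omega L^2/D,\qquad q=\sqrt{\mu^2+i\Omega}.$$

From any state, a small value of $x_n$ brings $y_{n+1}$ within $A/2$ of $Ab_n$. The next state then has a density bounded below on an interval that does not depend on the starting state. By Doeblin's criterion, Eq. (3) has a unique periodic statistical regime, which attracts all initial laws. Brackets $\langle\cdot\rangle$ refer to this regime.

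### 2.1 Random walk description of the laminar phases

We use $g_n=G(y_n)$ as the state. One undriven step is $g'=G(Mg)$. Its transition operator is $P\Psi(g)=E\Psi(g')$, and $P_0$ denotes this operator at $p=p_c$.

Fix a small $\delta_0$ and put $W=\{|g|>\delta_0\}$ and $\Delta=\ln|g'/g|$. The assumptions give three facts.

**(F1)** In total variation, the law of $Mg$ changes by at most $C|s/g|$ under translation by $s$, and by at most $C|s|$ under dilation by $e^s$. Hence $P\Psi$ is Lipschitz in $\ln|g|$ with constant $C\sup|\Psi|$.

**(F2)** $E|\Delta|^3\le C$, $E\Delta^2=D+\lambda^2+O(|g|)$ and $E\Delta=\lambda+d(g)$, where
$$d(g)=E\ln|G(Mg)/(Mg)|=O(|g|).$$

**(F3)** Off $W$ we have $g'/(Mg)\in[1/2,2]$ and $E|g'|^{1/2}\ge(1+\eta)|g|^{1/2}$. The latter holds because $EM^{1/2}>1$ at $p_c$, by Jensen's inequality.

We call $a=Ae^{\sqrt L}$ the *floor*. Let $\tau$ be the first time with $|g_n|\le a$. For $\delta\le\delta_0$, let $\sigma_\delta$ be the first time with $|g_n|>\delta$.

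**Lemma 1.** For the undriven chain, uniformly in the starting point:

(i) $E\sum_{n<\sigma_\delta}|g_n|^{1/2}\le C\delta^{1/2}$;

(ii) $\sigma_\delta<\infty$ almost surely if $p=p_c$;

(iii) $E\tau\le CL^2$ and $E\sum_{n<\tau}|g_n|^{1/2}\le CL$.

*Proof.* Part (i) follows by summing the inequality in (F3) up to $\sigma_\delta$.

By (F2) and (F3) we can choose $C_1$ so that, off $W$, the function $u_+=\ln(1/|g|)+C_1|g|^{1/2}$ has mean increment at least $-\lambda$, and $u_-=\ln(1/|g|)-C_1|g|^{1/2}$ has mean increment at most $-\lambda$. At $p_c$, the stopped process $u_-(g_{n\wedge\sigma_\delta})$ is a supermartingale bounded below, so it converges. Before $\sigma_\delta$ each step raises it by at least 1 with probability at least $\eta$. This proves (ii).

For (iii), put $V=\min\{2L,(u_+-C_2)_+\}$, with $C_2$ so large that $V=0$ on $W$, and write $V'=V(g')$. Above the floor $V\le L$, so by (F2) the truncation at $2L$ changes $EV'$ by $O(L^{-2})$. Jensen's inequality then gives $EV'-V\ge-C/L$. A sufficiently small $x$ forces $V'\ge V+1$, so this event has probability at least $\eta$.

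Using $e^s\ge1+s+s_+^2/2$, we get
$$Ee^{\beta V'/L}-e^{\beta V/L}\ge L^{-2}$$
for a large fixed $\beta$. Hence $E\tau\le e^{2\beta}L^2$. On $W$ we have $EV'-V\ge\eta$, so the mean number of visits to $W$ before $\tau$ is at most $C(2L+E\tau/L)\le CL$. Applying (i) between these visits completes the proof. ∎

Put $X=1+\ln|g|/L$. Let $f(X)$ be bounded with three bounded derivatives, and let $\Omega$ be bounded. Taylor's formula and (F2) give
$$e^{-i\omega}Pf-f=\frac{D}{2L^2}\big(f''+2\mu f'-i\Omega f\big)+\frac{d(g)f'}{L}+O\Big(\frac1{L^3}+\frac{|g|}{L^2}\Big). \tag{5}$$
We apply this to solutions of linear differential equations, cut off outside $[-1,2]$. One of them is
$$f_\Omega(X)=e^{-\mu X}\,\frac{\sinh qX}{q}.$$
It annihilates the first bracket in Eq. (5) and satisfies $f_\Omega(0)=0$, $f_\Omega'(0)=1$ and $f_\Omega(1)\ne0$.

**Lemma 2.** Start the undriven chain at $X=\varepsilon+O(1/L)$, with $0<\varepsilon\le1/4$ fixed, and let $\Omega$ converge. Then
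$$\frac{D\,E\tau}{2L^2}=\frac{\varepsilon}{\rho}+O(\varepsilon^2)+o(1),\qquad\rho=\frac{\mu e^{-\mu}}{\sinh\mu}, \tag{6}$$
$$Ee^{-i\omega\tau}=1+\zeta\varepsilon+O(\varepsilon^2)+o(1),\qquad \zeta\ne0\ \text{ if }\ \Omega\ne0, \tag{7}$$
$$E[e^{-i\omega\sigma_\delta};\,\sigma_\delta<\tau]=f_\Omega(\varepsilon)/f_\Omega(1)+o(1). \tag{8}$$

*Proof.* For fixed $s>0$, a step with $|\Delta|>sL$ occurs before $\tau$ with probability at most $CE\tau/(sL)^3\to0$. Hence $X_\tau\to0$ in probability.

If $f'(1)=0$, then $d(g)f'/L=O(|g|^{1/2}L^{-2})$. By Lemma 1(iii), the last two terms of Eq. (5) then sum to $O(1/L)$ up to time $\tau$.

For Eq. (6), use optional stopping with $f''+2\mu f'=-1$ and $f(0)=f'(1)=0$. This solution has $f'(0)=1/\rho$.

For Eq. (7), take a nonzero solution of $f''+2\mu f'=i\Omega f$ with $f'(1)=0$. Multiplying by $e^{2\mu X}\bar f$ and integrating gives
$$\operatorname{Im}[\bar f(0)f'(0)]=-\Omega\int_0^1e^{2\mu X}|f|^2\,dX\ne0.$$
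Optional stopping gives $Ee^{-i\omega\tau}=f(\varepsilon)/f(0)+o(1)$, so $\zeta=f'(0)/f(0)\neq0$.

For Eq. (8), stop $f_\Omega$ at $\sigma_\delta\wedge\tau$ and bound the term $d(g)f'/L$ by Lemma 1(i). ∎

By (F1), driven and undriven steps from above the floor differ by at most $Ce^{-\sqrt L}$ in total variation. The two chains can therefore be coupled to agree up to $\tau$, except with probability $CL^2e^{-\sqrt L}$. By the Markov property, $\tau/L^2$ has uniformly exponential tails for both. Thus the signal changes the means of bounded functionals of the path up to $\tau$, and of sums of bounded terms up to $\tau$, only negligibly.

### 2.2 Symmetry breaking and conserving

We call the system *symmetry conserving* if the undriven chain at $p_c$, started at any positive value, changes sign with positive probability. We call it *symmetry breaking* if $G>0$ on $(0,p_c\sup|G|)$. The model (4) is conserving for $c<e-1$ and breaking for $c\ge e-1$.

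**Lemma 3.** Let $u$ be a bounded odd solution of $u=e^{-i\omega}P_0u$, with $|\omega|\le\pi$. In the conserving case $u=0$. In the breaking case $u$ is a multiple of $\operatorname{sgn}g$.

*Proof.* By (F1), $u$ is continuous on $g\ne0$. By Lemma 1(ii) and optional stopping, $|u|$ attains its supremum at some $g_*\ge\delta_0$. Equality in $|u(g_*)|\le P_0|u|(g_*)$ forces $u(G(y))$ to equal a constant $u_1$ for almost every $y\in(0,p_cg_*)$, with $|u_1|=\sup|u|$.

Hence $u=e^{-i\omega}u_1$ on $(0,g_*]$. Since $G$ maps small positive values into this interval, $u_1=e^{-i\omega}u_1$. So either $u=0$, or $\omega=0$ and $u=u_1$ on $(0,g_*]$.

In the latter case, $u(g_n)$ started in $(0,g_*]$ is a martingale that begins at an extreme point of the disc $|u|\le|u_1|$. It is therefore constant. A conserving chain reaches $[-g_*,0)$ with positive probability, and there $u=-u_1$. This gives $u_1=0$.

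For a breaking chain, $u-u_1\operatorname{sgn}g$ is another solution and vanishes near $0$. We have just seen that a solution attains its maximal modulus near $0$, so this one vanishes identically. ∎

In the breaking case, the critical chain on $g>0$ returns to $W$ almost surely, and its steps from $W$ have a common component. It is therefore Harris recurrent, and has a $\sigma$-finite invariant measure $\nu$ that is unique up to a factor [16]. For the model (4), $\nu$ is absolutely continuous. Moreover $d\le0$, with strict inequality exactly for $g>1/e$. We normalize $\nu$ by
$$\int d(g)\,\nu(dg)=-\tfrac12. \tag{9}$$

### 2.3 Sensitivity to the weak signal

Fix a small $\varepsilon\le1/4$ and divide the driven trajectory into alternating pieces. A *sojourn* starts when $|g_n|\le a$. It ends at the first later time with $|g_n|>A^{1-\varepsilon}$, which we call a *launch*. A *flight* runs from a launch to the next visit to the floor. Every launch has $X=\varepsilon+O(1/L)$.

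**Lemma 4.** For large $L$, the mean duration of a sojourn is at most $C\varepsilon^2L^2$, with $C$ independent of $\varepsilon$. The probability that the signal is constant during a sojourn and the launch has the opposite sign is $o(1)$. Both bounds are uniform in the starting state and time.

*Proof.* During a sojourn $|\ln(g_n/y_n)|\le\sqrt A$ after the first step. Let $S_n^\pm$ be the partial sums of $\xi\pm\sqrt A$. Consider a stretch with constant signal $b$, starting at time $0$.

Once $g_nb\ge0$, this inequality persists and $|g_{n+1}|\ge(M_n|g_n|+A)e^{-\sqrt A}$. If instead $gb<0$ up to time $n\ge1$, then both $A$ and $|g_n|$ are at most $|g_0|e^{S_n^+}$.

A launch with the wrong sign thus requires $S^+$ to exceed $\varepsilon L-\sqrt L$ before it falls below $-\sqrt L$. By Donsker's theorem this has probability $o(1)$.

Now put $n_0=\lceil\varepsilon^2L^2\rceil$ and consider $2n_0+1$ steps with constant signal. Suppose that $S^+$ falls by more than $\varepsilon L$ over the first $n_0$ steps, and that $S^-$ rises by more than $\varepsilon L+1$ over the last $n_0$. Unless a launch has already occurred, the first event corrects the sign, the middle step gives $|g|\ge Ae^{-\sqrt A}$, and the second event forces a launch.

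By the central limit theorem the two events have joint probability at least $\eta$, independently of $\varepsilon$. For small $\varepsilon$, every interval of $4n_0+2$ steps contains such a stretch. The bound on the mean duration follows. ∎

## 3. Amplification of weak signals and stochastic resonance

Let $\varphi$ be an odd measurable readout with $|\varphi(y)|\le C|y|$, and put $\bar\varphi(g)=E\varphi(Mg)$. The choice $\varphi(y)=y$ gives the amplification factor of Ref. [7], for which $A^2I^2$ is the time average of $\langle y_n\rangle^2$.

For a transfer function $R(\mu,\Omega)$, the filtered signal is
$$(R*b)_n=\frac4\pi\sum_{k=1,3,5,\dots}\frac1k\operatorname{Im}\big[R(\mu,\Omega_k)e^{i\pi kn/T}\big],\qquad\Omega_k=\frac{2\pi kL^2}{DT}.$$
For a constant signal we set $(R*b)_n=R(\mu,0)$.

**Theorem 1.** Assume (A1), (A2) and symmetry conservation. At $p=p_c$, the equation
$$h=\bar\varphi+P_0h \tag{10}$$
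has a unique bounded odd solution, and $K=h(0^+)$ exists. Uniformly in $n$,
$$\langle\varphi(y_n)\rangle=\frac{D}{2L^2}\big[K\,(R*b)_n+o(1)\big],\qquad R=\frac{\mu}{\sinh\mu}\,\frac{q}{\sinh q}. \tag{11}$$

**Theorem 2.** In the model (4), let $c\to c_0\ge e-1$. Put $t=(1-(1+c)/p)_+$ and assume that $Lt^2$ is bounded. With $\nu$ and $\bar\varphi$ taken at $p=e$ and $c=c_0$, define
$$Y=\int\bar\varphi\,d\nu,\qquad B=2\int_{1/e}^1\frac{\nu(dg)}{g},\qquad\kappa=BLt^2.$$
Then, uniformly in $n$,
$$\langle\varphi(y_n)\rangle=\frac1L\big[Y\,(R_\kappa*b)_n+o(1)\big],\qquad R_\kappa=\frac{\mu}{\sinh\mu}\,\frac{q}{q\cosh q+(\kappa-\mu)\sinh q}. \tag{12}$$

For $\kappa=\mu=0$ and a constant signal, Eq. (12) is Eq. (1) with the prefactor $y_{\max}$ replaced by the exact constant $Y$. That limiting law is due to Refs. [5–7].

### 3.1 Derivation of the response

We prove the two theorems together.

**Step 1: reduction to flights.** By (F1) and the bound on $\varphi$,
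$$|E\varphi(Mg+Ab)-\bar\varphi(g)|\le C\min\{A/|g|,\,|g|+A\}\le C\sqrt A.$$
It therefore suffices to study $m_n=\langle\bar\varphi(g_n)\rangle$, since a shift of $n$ by one changes the filtered signals by $o(1)$.

For $\omega=\pi k/T$, write $\hat m(\omega)=(2T)^{-1}\sum_{n=1}^{2T}e^{-i\omega n}m_n$, and use the same notation for other periodic sequences. For a constant signal only $\omega=0$ is needed. For the undriven chain define
$$H_\omega(g)=E_g\sum_{n<\tau}e^{-i\omega n}\bar\varphi(g_n).$$
This function is odd and vanishes for $|g|\le a$. Above the floor it satisfies
$$H_\omega=\bar\varphi+e^{-i\omega}PH_\omega. \tag{13}$$

Sojourns contribute $O(\sqrt A)$ to each $m_n$. Grouping the other times into flights, and using periodicity and the coupling of Sec. 2.1, we get
$$\hat m(\omega)=\frac1{2T}\sum_{n=1}^{2T}e^{-i\omega n}E[H_\omega(g_n);\text{ launch at }n]+\text{negligible}, \tag{14}$$
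uniformly in $\omega$.

For Theorem 1 put $\Lambda=1$ and $\mathcal K=K$. For Theorem 2 put $\Lambda=L$ and $\mathcal K=2Y/(\kappa-\mu+q\coth q)$. Steps 2 and 3 establish the following statement.

**(H)** We have $\sup_{g,\omega}|H_\omega(g)|\le C\Lambda$. If $\Omega$ converges, then $H_\omega/\Lambda$ converges locally uniformly on $g\ne0$ to a function that tends to $\mathcal K$ as $g\to0^+$.

**Step 2: proof of (H) in the conserving case.** Suppose that $N=\sup_g|H_\omega|\to\infty$ along a sequence with $\omega\to\omega_0$. Lemma 1(i) gives $\sup_W|H_\omega|\ge N-C$. By Eq. (13) and (F1), the functions $H_\omega/N$ are equi-Lipschitz in $\ln|g|$ above the floor. A subsequence therefore converges locally uniformly to a nonzero bounded odd solution of $u=e^{-i\omega_0}P_0u$. This contradicts Lemma 3, so $H_\omega$ is bounded.

When $\omega\to0$, the same compactness shows that every limit point of $H_\omega$ solves Eq. (10). By Lemma 3 the solution $h$ is unique, so $H_\omega\to h$.

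It remains to show that $h(0^+)$ exists. As $\delta\to0$, every locally uniform limit of $z\mapsto h(\delta e^z)$ is a bounded continuous solution of $u(z)=Eu(z+\xi)$. Such a solution is constant, by the Choquet–Deny theorem [17]. So there are $\delta_j\to0$ and a constant $K$ with $h=K+o(1)$ on $[\delta_j,2p_c\delta_j]$. Stopping Eq. (10) at $\sigma_{\delta_j}$ and using Lemma 1(i,ii) gives
$$|h(g)-K|\le o(1)+C\delta_j^{1/2}\qquad\text{for all }0<g\le\delta_j.$$

**Step 3: proof of (H) near the bifurcation.** The bound $|H_\omega|\le CL$ follows from Lemma 1(iii). By compactness and Lemma 3, every limit point of $H_\omega/L$ is a multiple of $\operatorname{sgn}g$. We compute the multiple at $g=1$.

For a function $\psi$ on $(0,1]$, extended as an odd function, put
$$\Gamma(\psi)=\frac1L\,E_1\sum_{n<\tau}e^{-i\omega n}\psi(g_n).$$
Let $\Gamma^+$ be the same expression with $\omega=0$ and the even extension. These are measures on $(0,1]$, with $|\Gamma|\le\Gamma^+$ and $\Gamma^+(g^{1/2})\le C$. Along a subsequence, both converge on continuous functions that are $O(g)$.

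The Markov property gives
$$\Gamma(\psi)=e^{-i\omega}\Gamma(P\psi)+L^{-1}\big[\psi(1)-E_1e^{-i\omega\tau}\psi(g_\tau)\big], \tag{15}$$
and similarly for $\Gamma^+$. Hence both limits are invariant under $P_0$. Uniqueness of $\nu$, applied to the limits of the positive measures $\Gamma^+$, $\Gamma^++\operatorname{Re}\Gamma$ and $\Gamma^++\operatorname{Im}\Gamma$, shows that $\Gamma\to z\nu$ for some complex $z$. Thus $H_\omega(1)/L=\Gamma(\bar\varphi)\to zY$.

To find $z$, apply optional stopping to $\operatorname{sgn}(g)f(X)$ with $f=f_\Omega$, starting at $g=1$. The increment of this function is that of Eq. (5), multiplied by $\operatorname{sgn}g$, plus a term from sign changes. Since $f(0)=0$ and $d$ is supported in $W$, we obtain
$$-f(1)=f'(1)\,\Gamma(d)-2e^{-i\omega}\,\Gamma\big(L\,E[f(X');\text{ sign change}]\big)+o(1). \tag{16}$$

From $g>0$, a sign change has probability $\theta(g)=(1-(1-t)/g)_+\le t$. Hölder's inequality and (F2) give
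$$L\,E[f(X');\text{ sign change}]=f(1)L\theta(g)+O(t^{2/3})\mathbf 1_W.$$
Equation (15) gives $\Gamma(L\theta)=e^{-i\omega}\Gamma(LP\theta)+t$.

A sign change lands at $|g'|=O(t)$, where $\theta$ vanishes. So only $y\in(1-t,1+ct)$ contributes to
$$P\theta(g)=\frac1{pg}\int_0^{pg}\theta(G(y))\,dy.$$
The integral over that interval is $(1+c)t^2(1+O(t))/2$. Hence $LP\theta$ is bounded and supported in $W$, and
$$LP\theta(g)=\frac{Lt^2}{2g}\,\mathbf 1_{\{g>1/e\}}+o(1),$$
uniformly away from $g=1/e$. As $\nu$ has no atoms, $\Gamma(L\theta)\to z\kappa/4$.

By Eq. (9), $\Gamma(d)\to-z/2$. Equation (16) now reads $2f(1)=z[f'(1)+\kappa f(1)]$. Since $f'(1)/f(1)=q\coth q-\mu$, we find $zY=\mathcal K$.

**Step 4: a single harmonic.** Fix $k$. For a launch state $g$, stop Eq. (13) at $\sigma_\delta\wedge\tau$. The sign does not change before this time. Use Lemma 1(i), Eq. (8) and (H), letting first $A\to0$ and then $\delta\to0$. The result is
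$$H_\omega(g)/\Lambda=\operatorname{sgn}(g)\,\mathcal K\,f_\Omega(\varepsilon)/f_\Omega(1)+o(1). \tag{17}$$

Let $\ell_n$ be the probability of a launch at time $n$, and put $r=\hat\ell(0)$. The mean interval between launches is $1/r$, so Eq. (6) and Lemma 4 give
$$r=\frac{D\rho}{2\varepsilon L^2}\,\big[1+O(\varepsilon)+o(1)\big]. \tag{18}$$

The sum defining $\hat\ell(\omega)$ is unchanged if each launch is replaced by the next one. By Eq. (7) and Lemma 4, at every fixed nonzero harmonic
$$\hat\ell=(1+\zeta\varepsilon)\hat\ell+r\,[O(\varepsilon^2)+o(1)].$$
Hence $\hat\ell/r=O(\varepsilon)+o(1)$ there. The normalized distribution of launch phases therefore converges weakly to the uniform one, as $A\to0$ and then $\varepsilon\to0$.

In each period at most two sojourns contain a switch of the signal, whereas the mean number of launches is of order $1/\varepsilon$. By Lemma 4, all but a fraction $O(\varepsilon)+o(1)$ of the launches have the sign of $b_n$. The square wave is Riemann integrable, so in the same double limit
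$$\frac1{2Tr}\sum_{n=1}^{2T}e^{-i\omega n}E[\operatorname{sgn}g_n;\text{ launch at }n]-\hat b(\omega)\to0.$$

Insert this and Eqs. (17) and (18) into Eq. (14). We have $f_\Omega(\varepsilon)=\varepsilon+O(\varepsilon^2)$ and $\rho/f_\Omega(1)=R$. Since $\hat m$ does not depend on $\varepsilon$, it follows that
$$\hat m(\omega)=\frac{D\Lambda}{2L^2}\big[\mathcal K\,R(\mu,\Omega)\,\hat b(\omega)+o(1)\big]. \tag{19}$$
This proves both theorems for a constant signal, and for each fixed harmonic of a periodic one.

**Step 5: the high harmonics.** Keep $\varepsilon$ fixed, and allow constants to depend on it. We show that at launch states
$$|H_\omega(g)|\le C\Lambda|\Omega|^{-3/2} \tag{20}$$
for all large $|\Omega|$ with $|\omega|\le\pi$.

Let $Qu(z)=Eu(z+\xi)$ be the free walk operator. For $2\le N\le CL^2$ we first prove that
$$\|(Q-1)Q^N\|_{\infty\to\infty}\le C/N. \tag{21}$$
Let $\chi$ be the characteristic function of $\xi-\lambda$. Up to a translation, the kernel $\psi$ of this operator has Fourier transform $\tilde\psi(s)=\chi(s)^N(e^{i\lambda s}\chi(s)-1)$.

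For $|s|\le1$ we have $|\chi|\le e^{-\eta s^2}$ and $|\chi'|\le C|s|$. For $|s|>1$, the function $\chi$ is square integrable with $|\chi|\le1-\eta$, and $\chi'$ is bounded. Since $|\lambda|\le CN^{-1/2}$, we get $\|\tilde\psi\|_2\le CN^{-5/4}$ and $\|\tilde\psi'\|_2\le CN^{-3/4}$. Carlson's inequality, $\|\psi\|_1^2\le C\|\tilde\psi\|_2\|\tilde\psi'\|_2$, gives Eq. (21).

Put $\Phi(z)=H_\omega(e^z)$, extended by zero beyond the state space. Consider the strip $|X-\varepsilon|\le\varepsilon/2$. There, replacing $G(Mg)$ by $Mg$ changes $PH_\omega$ by $O(\Lambda|g|)$, because $H_\omega$ is Lipschitz in $\ln|g|$ apart from its jump at the floor, and $\xi$ has a bounded density. So Eq. (13) gives $\Phi=e^{-i\omega}Q\Phi+O(\Lambda\sqrt A)$ in the strip.

Take $N=\lceil L^2|\Omega|^{-1/4}\rceil$ and $j=\lceil1/|\omega|\rceil$. Then $j/N\le C|\Omega|^{-3/4}$ and $|e^{i\omega j}-1|\ge\eta$. By Doob's inequality with twelfth moments, a free walk from a launch state leaves the strip within $2N+2j$ steps with probability at most $CN^6/L^{12}\le C|\Omega|^{-3/2}$. At such a state, therefore,
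$$e^{i\omega n}\Phi=Q^n\Phi+O(\Lambda|\Omega|^{-3/2}),\qquad n\le2N+2j.$$
Take the second difference over $n=2N,\ 2N+j,\ 2N+2j$. Equation (21) gives
$$|e^{i\omega j}-1|^2\,|\Phi|\le C\Lambda(j/N)^2+C\Lambda|\Omega|^{-3/2},$$
which is Eq. (20).

Equations (14), (18) and (20) bound the large harmonics by $|\hat m(\pi k/T)|\le C\Lambda L^{-2}|k|^{-3/2}$ for $|k|\le T$. This bound is summable, so Eq. (19) can be summed over $k$ uniformly in $n$. Both theorems follow. ∎

### 3.2 The resonance

For a constant signal, Theorem 1 gives Eq. (2). For a periodic signal, Parseval's identity gives
$$I=\frac{D}{2AL^2}\left[|K|\Big(\frac8{\pi^2}\sum_{k=1,3,\dots}\frac{|R(\mu,\Omega_k)|^2}{k^2}\Big)^{1/2}+o(1)\right]. \tag{22}$$
Euler's product for the hyperbolic sine yields
$$R=\prod_{j\ge1}\Big(1+\frac{\mu^2}{\pi^2j^2}\Big)^{-1}\Big(1+\frac{\mu^2+i\Omega}{\pi^2j^2}\Big)^{-1}.$$
Every factor decreases strictly in modulus as $|\mu|$ grows. If $K\ne0$, the limiting curve of $I$ against $p$ therefore has exactly one maximum, at $p_c$, for every bit duration. For a constant signal, its half width at half maximum in $\ln p$ is about $1.49\,D/L$.

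Near the symmetry-increasing bifurcation, the response to a constant signal is governed by
$$\frac1{R_\kappa(\mu,0)}=\int_0^1e^{-2\mu s}\,ds+\kappa\Big(\frac{\sinh\mu}{\mu}\Big)^2. \tag{23}$$
For $\kappa=0$ the response increases with $\mu$, as found in Ref. [7]. For every $\kappa>0$, the right side is strictly convex, diverges at both ends and has slope $-1$ at $\mu=0$. The response then has a unique peak, at a positive $\mu$.

At $\mu=0$ we obtain
$$\langle y\rangle\sim\frac{Y}{L+BL^2t^2}.$$
Thus the $1/L$ law gives way to the $1/L^2$ law when $p$ exceeds the bifurcation value $1+c$ by an amount of order $L^{-1/2}$.

### 3.3 The gain constant

Theorem 1 gives amplification only if $K\ne0$. We settle this in three cases.

**Proposition.**

(a) In every conserving system, the readout $\varphi(y)=\operatorname{sgn}y-\operatorname{sgn}G(y)$ has $K=1$.

(b) In the model (4) with $1\le c<e-1$, the readout $\varphi(y)=y$ has $K>1$.

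(c) Let $x_n$ be uniform, and let $G(y)=y$ for $|y|\le1$ and $G(y)=-\gamma\operatorname{sgn}y$ otherwise, with $\gamma\ge1$. For $\varphi(y)=y$,
$$K=e\,\big[2-(\gamma+\gamma^{-1})/4\big].$$

*Proof.* In (a), $h=\operatorname{sgn}g$ solves Eq. (10).

In (b) and (c), let $h_w$ and $K_w$ belong to the readout $w(y)=y-G(y)$, which vanishes for $|y|\le1$. Substitution in Eq. (10) shows that $h(g)=e[h_w(g)-g]/(e-2)$. Hence $K=eK_w/(e-2)$.

Until $y$ first exceeds 1, $\ln y$ is a random walk with steps $1+\ln x$. Its descending ladder heights are exponential. The Wiener–Hopf factorization [17] then shows that its ascending ladder heights are uniform on $(0,1)$. Let $U$ be their renewal measure, including the atom at 0. Starting from $g=e^{-s}\le1$, the first burst is $y=e^u$, where $u\in(0,1)$ has density
$$o_s(u)=U((s+u-1,s]).$$

This density is nonincreasing in $u$. It equals 1 for $s=0$ and tends to $2(1-u)$ as $s\to\infty$. The density of $U$ is $e^s$ on $(0,1)$, and afterwards equals its own average over the preceding unit interval. It is thus at least 1, and so $o_s(u)\ge1-u$. Optional stopping gives
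$$h_w(e^{-s})=\int_0^1o_s(u)\big[w(e^u)+h_w(G(e^u))\big]du. \tag{24}$$
The same formula with $2(1-u)$ in place of $o_s(u)$ gives $K_w$.

In (c), a step from $g=\gamma$ has the law of a step from $g=1$ with probability $1/\gamma$. Otherwise it is uniform on $(e,e\gamma)$. Hence
$$2h_w(\gamma)=(e-1)/\gamma+e(\gamma-\gamma^{-1})/2+\gamma,\qquad K_w=2(e-2)+\gamma-h_w(\gamma),$$
which gives the stated value.

In (b), $w(e^u)=(1+1/c)(e^u-1)$. Let $h_0$ and $K_0$ be $h_w$ and $K_w$ divided by $1+1/c$. On bounded odd functions define
$$(\mathcal Sv)(e^{-s})=\int_0^1[o_s(u)-(1-u)]\,\big[e^u-1+v(G(e^u))\big]du.$$
The kernel is nonnegative with mass $1/2$, so $\mathcal S$ is an affine contraction with ratio $1/2$. Equation (24) reads $h_0=\mathcal Sh_0+\tfrac12K_0\operatorname{sgn}g$. Hence $h_0=v+K_0v_1$, where $v=\mathcal Sv$ and $|v_1|\le1$.

The map $\mathcal S$ preserves the condition $0\le v\le1$ on $(0,1]$. For the lower bound, note that $e^u-1\ge c\ge1$ wherever $G(e^u)<0$. For the upper bound, the monotonicity of $o_s$ gives
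$$\int_0^1[o_s(u)-(1-u)](e^u-1)\,du\le(e-2)-(e-\tfrac52)=\tfrac12.$$
So the fixed point satisfies $0\le v\le1$. The formula for $K_0$ becomes
$$K_0\Big[1-\int_0^12(1-u)\,v_1(G(e^u))\,du\Big]=\int_0^12(1-u)\big[e^u-1+v(G(e^u))\big]du.$$
The right side is at least $2e-5-(1-\ln2)^2>0.34$, and the bracket on the left lies in $[0,2]$. Thus $K_0>0.17$, and
$$K>\frac{0.17\,e^2}{(e-1)(e-2)}>1.\qquad∎$$

Part (b) includes $c=1$, the symmetry-conserving example of Ref. [7]. For that model, part (a) gives a law with no free constant. At $p=e$ and with a constant signal,
$$\Pr(y>1+c)-\Pr(y<-1-c)\sim\frac1{4\ln^2(1/A)}.$$

## 4. Discussion

On-off intermittency amplifies weak signals even when its bursts conserve the symmetry. The trajectory takes its sign from the signal at the bottom of a laminar phase and carries it up to the next burst. Later bursts scramble the sign, but they leave a finite signed output $K$. Equation (11) can be read as $K$ times the rate of these passages, filtered by their duration.

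This mechanism differs from the symmetry-breaking one in three ways.

(1) The output is set by the rate of passages, of order $L^{-2}$, rather than by the fraction of time spent bursting, of order $L^{-1}$.

(2) The resonance needs no time dependence in the signal. Passages become rare for either sign of $\lambda$, so the peak survives in the adiabatic limit.

(3) The nonlinearity decides the sign of the response. In part (c) of the Proposition, $K$ is negative for $\gamma>4+\sqrt{15}$, and the amplifier inverts its input.

The theorems give leading asymptotics in the window $\lambda=O(1/L)$, without a rate for the errors. They assume independent positive multipliers with a density. Deterministic chaotic driving and additive noise are not covered. Noise at the level of the signal would enter mainly through Lemma 4, so we expect it to multiply the response by a factor depending on the signal-to-noise ratio, but we have not proved this.

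## References

[1] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] N. Platt, E. A. Spiegel and C. Tresser, Phys. Rev. Lett. **70**, 279 (1993).

[3] A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).

[4] N. Platt, S. M. Hammel and J. F. Heagy, Phys. Rev. Lett. **72**, 3498 (1994).

[5] S. L. Ginzburg and M. A. Pustovoit, Phys. Rev. Lett. **80**, 4840 (1998).

[6] C. Zhou and C.-H. Lai, *Robustness of supersensitivity to small signals in nonlinear dynamical systems*, arXiv:nlin/0005014.

[7] C. Zhou and C.-H. Lai, *Amplification of weak signals and stochastic resonance via on-off intermittency with symmetry breaking*, arXiv:nlin/0005013.

[8] Y.-C. Lai, Phys. Rev. E **53**, R4267 (1996).

[9] B. Hu and C. Zhou, arXiv:nlin/0005026.

[10] O. V. Gerashchenko, S. L. Ginzburg and M. A. Pustovoit, Eur. Phys. J. B (2000), doi:10.1007/s100510051134.

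[11] E. Covas and R. Tavakol, arXiv:nlin/0005069.

[12] G. Giacomin and R. L. Greenblatt, arXiv:2105.00018.

[13] O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, arXiv:2501.08797.

[14] J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.

[15] T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978).

[16] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993), Chap. 10.

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XI, XII and XVIII.
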